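\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={140mm,225mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Pretzel links, covering links, and the Borromean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K40}

\begin{abstract}
Aceto, Kim, Park, and Ray used Donaldson's theorem to prove the slice-ribbon
conjecture for $4$-stranded $2$-component pretzel links. We give a short
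elementary proof, which also applies to locally flat disks. The main point is
that, for odd $1<p<q$, the Borromean rings appear among the lifts of one
component of $P(p,q,-p,-q)$ to a cyclic cover branched along the other.
\end{abstract}

\maketitle

\section{Introduction}

We call a link in $S^3$ \emph{slice} when its components are the boundaries of
pairwise disjoint smooth disks in $D^4$. It is \emph{ribbon} when the disks can
be chosen so that the radius has no interior local maxima on them, and
\emph{topologically slice} when the disks are only required to be locally flat.
Fox's \emph{slice-ribbon conjecture} \cite{Fox} predicts that slice knots are
ribbon, and the same question makes sense for links.

The conjecture has been verified for several families by applying Donaldson's
diagonalization theorem to double branched covers. Lisca \cite{Lis} did this for
$2$-bridge knots, and Greene and Jabuka \cite{GJ}, who also used Heegaard Floer
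homology, did it for odd $3$-stranded pretzel knots; see also \cite{Lec}. Aceto,
Kim, Park, and Ray \cite{AKPR} settled the case of $2$-component pretzel links
$P(p_1,p_2,p_3,p_4)$. These are formed by placing four boxes side by side, the
$i$th holding two vertical strands with $p_i$ half twists, and joining
cyclically adjacent boxes by a top arc and a bottom arc. We give a simpler proof
of their theorem, under a weaker hypothesis.

\begin{thmx}\label{thm:main}
Every topologically slice $4$-stranded $2$-component pretzel link is ribbon. In
particular, these links satisfy the slice-ribbon conjecture.
\end{thmx}

As in \cite{AKPR}, we first narrow down the parameters and then rule out one
remaining family.

\begin{theorem}\label{thm:parameters}
A topologically slice $4$-stranded $2$-component pretzel link is isotopic either
to $P(m,-m,n,-n)$ with $n$ odd, or to $P(p,q,-p,-q)$ with $p,q$ odd and $1<p<q$.
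\end{theorem}

The links of the first kind are well known to be ribbon. Indeed, perform a band
move in the upper region of the diagram, between the top arcs on the left of the
first box and on the right of the second. The upper ends of these two boxes are
then joined by two nested arcs, so their twists cancel. What remains is the split
union of an unknot and $P(n,-n)$, which is a $3$-component unlink. Thus
$P(m,-m,n,-n)$ is obtained from an unlink by one fusion, and is ribbon.
Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:parameters} and
the next result.

\begin{theorem}\label{thm:mutant}
For integers $1<p<q$, the link $P(p,q,-p,-q)$ is not topologically slice.
\end{theorem}

The difficulty is that $P(p,q,-p,-q)$ is a mutant of $P(p,-p,q,-q)$, so the two
links have the same double branched cover. The smooth version of
Theorem~\ref{thm:mutant} is proved in \cite{AKPR} by finding a surgery diagram of
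the $3$-fold branched cover, building a semidefinite filling of it, and excluding
the lattice morphisms that Donaldson's theorem would provide. It is also observed
there that a subfamily can be handled using Miller's computations of twisted
Alexander polynomials \cite{Mil}. The smooth version of
Theorem~\ref{thm:parameters} is deduced in \cite{AKPR} from work of Aceto on
Seifert fibered spaces \cite{Ace}, which again rests on Donaldson's theorem.

We branch along only one component. When $p$ and $q$ are odd this component is
unknotted, so the cover is $S^3$ and the lifts of the other component can be
drawn. For three suitably chosen lifts, the boxes labeled $\pm p$ and $\pm q$
become the braids $(\sigma_1^2)^{\pm1}$ and $(\sigma_1^2\sigma_2^2)^{\pm1}$. The
three lifts form the closure of the commutator of these braids, which is the
Borromean rings, whatever $p$ and $q$ are. This cannot happen for a slice link.
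For Theorem~\ref{thm:parameters} we need only the linking number, the
determinant, and the signatures of the components.

\begin{remark}
The obstruction that we use is not new. Covering links were applied to
concordance by Cochran and Orr \cite{CO}, and the method was developed by Cha,
Livingston, and Ruberman \cite{CLR} and by Cha and Kim \cite{CK}. Kobayashi,
Wada, and Yasuhara \cite{KWY} studied Milnor invariants of lifts to the double
cover branched along an unknotted component. Earlier, Cha \cite{Cha} had
separated other mutant links in concordance by their Milnor invariants.
Restrictions on the parameters of slice pretzel links, in the spirit of
Theorem~\ref{thm:parameters}, can also be found in \cite{KST} and
\cite[Section~5]{NST}. Our contribution is the description of the lifts in
Section~\ref{sec:proof} and the choice of three of them.
\end{remark}

\section{A slicing obstruction and the proof of
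Theorem~\ref{thm:parameters}}\label{sec:obstruction}

We begin with two classical facts, stated together as
Theorem~\ref{thm:obstruction}. The first goes back to Murasugi \cite{Mur} and
Kauffman and Taylor \cite{KT}. The second is a consequence of
\cite[Lemma~2]{CG}; see \cite[Theorem~2.2]{CK}. We include proofs, since both
follow from one short computation. We write $\Z_2$ for $\Z/2\Z$.

\begin{definition}
A link in $S^3$ is \emph{$\Z_2$-slice} if its components bound disjoint locally
flat disks in a compact $4$-manifold $W$ that has boundary $S^3$ and the
$\Z_2$-homology of a point.
\end{definition}

Topologically slice links are $\Z_2$-slice, and so is any sublink of a
$\Z_2$-slice link.

\begin{proposition}\label{prop:transfer}
Let $W$ be as above, and let $D\subset W$ be a union of $k\geq1$ disjoint,
properly embedded, locally flat disks. The double cover $\wt W$ of $W$ branched
along $D$ is connected, has Euler characteristic $2-k$, and satisfies
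$H_i(\wt W;\Z_2)=0$ for $i\geq2$.
\end{proposition}

\begin{proof}
We use $\Z_2$ coefficients. Let $N\cong D\times D^2$ be a tubular neighborhood of
$D$ (see \cite[Section~9.3]{FQ} for the locally flat case). Let $E$ be the
closure of $W\smallsetminus N$, and put $F=E\cap N$. The meridians are a basis of
$H_1(E)\cong H_2(W,E)\cong H_2(N,F)$. So $E$ has a connected double cover
$\wt E$ that is nontrivial on every meridian, and $\wt W=\wt E\cup\wt N$, where
$\wt N$, like $N$, is a disjoint union of $k$ balls. For $i\geq2$ we have
$H_i(E,F)\cong H_i(W,N)=0$. The exact transfer sequence of a double cover,
\[
H_i(E,F)\longrightarrow H_i(\wt E,\wt F)\longrightarrow H_i(E,F),
\]
now gives $H_i(\wt W)\cong H_i(\wt W,\wt N)\cong H_i(\wt E,\wt F)=0$. Finally,
$\chi(\wt W)=2\chi(W)-\chi(D)=2-k$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $L$ be a $\Z_2$-slice link.
\begin{enumerate}
\item\label{item:det} If $L$ has at least two components, then $\det L=0$.
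\item\label{item:cover} If $A$ is an unknotted component of $L$, then for every
$r\geq1$ the preimage of $L$ in the $2^r$-fold cyclic cover $S^3\to S^3$ branched
along $A$ is $\Z_2$-slice.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{item:det} Branch along all $k\geq2$ disks. By
Proposition~\ref{prop:transfer} and universal coefficients, $b_i(\wt W)=0$ for
$i\geq2$, and hence $b_1(\wt W)=k-1>0$. Since $H^1(W;\Z_2)=0$, both $W$ and
$\wt W$ are orientable, so
$H_1(\wt W,\partial\wt W;\Q)\cong H^3(\wt W;\Q)=0$. Therefore
$H_1(\partial\wt W;\Q)$ maps onto $H_1(\wt W;\Q)\neq0$. The double branched cover
$\partial\wt W$ of $L$ thus has infinite first homology, that is, $\det L=0$.

\eqref{item:cover} Branch only along the disk bounded by $A$. By
Proposition~\ref{prop:transfer} with $k=1$, the manifold $\wt W$ has the
$\Z_2$-homology of a point. Its boundary is $S^3$, and the preimage of $A$ is an
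unknot bounding the preimage of its disk. Each of the other disks is simply
connected and misses the branch set, so it lifts to two disjoint disks. This
proves the case $r=1$, and the general case follows by repeating it $r$ times.
\end{proof}

Next we turn to pretzel links. Rotating or reversing the list of parameters does
not change the isotopy class, and a flype moves a parameter $\pm1$ past its
neighbor. The link has two components exactly when the number of even parameters
is zero or two.

\begin{proof}[Proof of Theorem~\ref{thm:parameters}]
Let $L=P(p_1,p_2,p_3,p_4)$ be a topologically slice link with two components, and
let $e_j$ be the $j$th elementary symmetric function of the $p_i$. The Goeritz
matrix gives
\[
\pm\det L=\det\begin{pmatrix}p_1+p_2&-p_2&0\\-p_2&p_2+p_3&-p_3\\
0&-p_3&p_3+p_4\end{pmatrix}=e_3 ,
\]
so $e_3=0$ by Theorem~\ref{thm:obstruction}\eqref{item:det}. Also, the linking
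number of $L$ and the signatures of its components vanish.

Suppose first that all the $p_i$ are odd. Each component passes through the four
boxes alternately downward and upward, so the linking number is $\pm e_1/2$. Thus
$e_1=e_3=0$, which says that the polynomial $\prod_i(t-p_i)$ is even. Hence the
parameters form two pairs of opposite numbers. If two cyclically adjacent
parameters are opposite, then $L$ is of the first kind. Otherwise, after rotating
and reversing, $L=P(p,q,-p,-q)$ with $0<p<q$. If $p=1$, a flype shows that $L$ is
again of the first kind.

Now suppose that there are two even parameters $a,b$ and two odd parameters
$c,d$. The two components cross only in the even boxes. Each component traverses
the two even boxes in opposite vertical directions if these boxes are adjacent,
and in the same direction if they are not. In both cases the linking number is
$\pm(a+b)/2$. So $b=-a$, and
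\begin{equation}\label{eq:even}
0=e_3=ab(c+d)+cd(a+b)=-a^2(c+d).
\end{equation}
For odd $n$, the torus knot $T_{2,n}$ has signature $-(n-\operatorname{sign}n)$.
If the even boxes are adjacent, the components are an unknot and
$T_{2,c}\#T_{2,d}$, so $d=-c$ or $|c|=|d|=1$. If they are not adjacent, the
components are $T_{2,c}$ and $T_{2,d}$, so $|c|=|d|=1$, and a flype makes the
even boxes adjacent. In all cases, then, $L=P(a,-a,c,d)$ with $d=-c$ or
$c=d=\pm1$. If $d=-c$ we are done. If $c=d=\pm1$, then $a=0$ by \eqref{eq:even},
and $L$ is the unlink $P(0,0,1,-1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mutant}}\label{sec:proof}

Let $L=P(p,q,-p,-q)$ with $1<p<q$. If $p$ and $q$ are both even, then two
components of $L$ have nonzero linking number. If just one of them is even, then
the components are nontrivial torus knots, of nonzero signature. So we assume
that both are odd. Then
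\begin{equation}\label{eq:order}
2<p<q-1.
\end{equation}
Write $L=A\cup K$ and $(p_1,p_2,p_3,p_4)=(p,q,-p,-q)$, with indices modulo $4$.
In Section~\ref{sub:construction} we draw a link $J$ made of three lifts of $K$
to a cover branched along $A$. In Section~\ref{sub:borromean} we recognize $J$.

\subsection{Construction of the covering link $J$}\label{sub:construction}

Each box contains one strand of each component. In the $i$th box, straighten the
strand of $A$ to a vertical segment $I_i$, so that the strand of $K$ becomes a
thin helix making $p_i$ half turns around $I_i$. Now $A$ is a simple closed curve
in the projection sphere $S^2$; in particular it is unknotted. Orient it so that
it runs through $I_1,I_2,I_3,I_4$ in this order, alternately downward and upward.
See Figure~\ref{fig:meander}.

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.85]
\begin{scope}[rounded corners=4pt]
\draw[very thick] (0,1)--(0,-0.4)--(2,-0.4)--(2,2.4)--(4,2.4)--(4,-0.4)
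  --(6,-0.4)--(6,2.9)--(0,2.9)--(0,1);
\draw[blue,thick] (0.35,1)--(0.35,2)--(1.65,2)--(1.65,1);
\draw[blue,thick] (2.35,1)--(2.35,0)--(3.65,0)--(3.65,1);
\draw[blue,thick] (4.35,1)--(4.35,2)--(5.65,2)--(5.65,1);
\draw[blue,thick] (6.35,1)--(6.35,-0.9)--(-0.35,-0.9)--(-0.35,1);
\end{scope}
\draw[very thick,->] (3.2,2.9)--(2.9,2.9);
\foreach \i in {1,...,4}{
  \node[draw,fill=white,minimum width=9mm,minimum height=9mm]
    at (2*\i-2,1) {$p_{\i}$};}
\node at (-0.35,2.5) {$A$};
\node[blue] at (1,2.27) {$c_1$};
\node[blue] at (3,-0.27) {$c_2$};
\node[blue] at (5,2.27) {$c_3$};
\node[blue] at (6.7,-0.4) {$c_4$};
\end{tikzpicture}
\caption{The link $L=A\cup K$. Inside each box, $A$ is straight and $K$ winds
around it.}\label{fig:meander}
\end{figure}

Of the two arcs joining box $i$ to box $i+1$, one belongs to $A$ and forms a
letter U (possibly upside down) together with $I_i$ and $I_{i+1}$. The other is
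an arc $c_i$ of $K$, which closes the mouth of the U. Push $c_i$ across the
region of $S^2$ between the two boxes, keeping its ends fixed, until it runs
parallel to the U, just outside the helices. It then follows $A$ from the initial
point of $I_i$ to the terminal point of $I_{i+1}$.

Now $K$ lies in a tubular neighborhood $A\times D^2$. Let $x$ be a coordinate
along $A$, and let $\theta\in\R/2\Z$ be the angle around $A$, measured in half
turns. We arrange that $S^2$ is given by $\theta\in\Z$ and that $c_4$ lies at
$\theta=0$. We choose the direction of $\theta$ so that it increases as $x$
decreases along a helix with $p_i>0$. This is possible because handedness does
not depend on the direction in which a helix is traversed.

Over $I_i$, the knot $K$ runs forward along $c_{i-1}$, then backward along the
helix, and then forward along $c_i$. Put $h_0=0$ and $h_i=p_1+\dots+p_i$, and
identify $I_i$ with $[0,1]$. In the coordinates $(x,\theta)$, this part of $K$ is
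the \emph{zigzag}
\begin{equation}\label{eq:zigzag}
(0,h_{i-1})\longrightarrow(1,h_{i-1})\longrightarrow(0,h_i)
\longrightarrow(1,h_i).
\end{equation}
The slanted stroke is closer to $A$ than the two horizontal strokes. Between
$I_i$ and $I_{i+1}$, the knot $K$ is a horizontal segment at height $\theta=h_i$.
The heights $h_0,\dots,h_4$ are $0,p,p+q,q,0$.

Choose $r$ with $2^r\geq2q$, and pass to the $2^r$-fold cyclic cover branched
along $A$. A neighborhood of the unknot $\wt A$ covering $A$ has the same
coordinates, except that now $\theta\in\R/2^{r+1}\Z$. Since $h_4=h_0$, the path
described by \eqref{eq:zigzag} closes up to a lift $K_0$ of $K$. The other lifts
are its translates $K_j$, obtained by adding an even number $j$ to $\theta$.
Define
\[
J=K_0\cup K_2\cup K_{q+1}.
\]

On $J$ we have $0\leq\theta\leq p+2q+1<2^{r+1}$, so $J$ lies in a thickening of
an annulus parallel to $\wt A$, with coordinates $(x,\theta)$. This annulus is
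unknotted. It is also untwisted, because the disks bounded by $A$ in $S^2$ lift,
so that $\theta=0$ is the zero framing of $\wt A$. Projecting to the annulus and
looking from $\wt A$ therefore gives an ordinary diagram of $J$, in which slanted
strokes pass over horizontal ones. See Figure~\ref{fig:lifts}. We ignore the
orientation of $S^3$, which does not affect the argument.

\begin{figure}[htb]
\begin{tikzpicture}[x=2.1cm,y=0.36cm]
\foreach \j/\col in {0/blue,2/red,6/black}{
  \draw[\col,thick] (-0.2,\j)--(1,\j);
  \draw[\col,thick] (0,\j+3)--(2.3,\j+3);
  \draw[\col,thick] (1.3,\j+8)--(3.6,\j+8);
  \draw[\col,thick] (2.6,\j+5)--(4.9,\j+5);
  \draw[\col,thick] (3.9,\j)--(5.1,\j);
  \node[\col,left] at (-0.2,\j) {$K_{\j}$};}
\foreach \j/\col in {0/blue,2/red,6/black}{
  \foreach \xa/\ha/\hb in {0/0/3,1.3/3/8,2.6/8/5,3.9/5/0}{
    \draw[white,line width=5pt,shorten <=9pt,shorten >=9pt]
      (\xa+1,\j+\ha)--(\xa,\j+\hb);
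    \draw[\col,thick] (\xa+1,\j+\ha)--(\xa,\j+\hb);}}
\foreach \xa in {1.15,2.45,3.75}{\draw[gray,dotted] (\xa,-2)--(\xa,14.5);}
\node at (0.5,-1.4) {$\sigma_1^2$};
\node at (1.8,-1.4) {$\sigma_1^2\sigma_2^2$};
\node at (3.1,-1.4) {$\sigma_1^{-2}$};
\node at (4.4,-1.4) {$\sigma_2^{-2}\sigma_1^{-2}$};
\end{tikzpicture}
\caption{The link $J$ for $(p,q)=(3,5)$, with $x$ horizontal and $\theta$
vertical. The left and right ends are identified.}\label{fig:lifts}
\end{figure}

\subsection{Identification of $J$ with the Borromean rings}\label{sub:borromean}

For $n\in\{\pm p,\pm q\}$, let $Z_n$ be the $3$-strand tangle formed by
translating the zigzag
\[
(0,0)\longrightarrow(1,0)\longrightarrow(0,n)\longrightarrow(1,n)
\]
upward by $0$, $2$, and $q+1$, with slanted strokes passing over horizontal ones.
We have shown that $J$ is the closure of $Z_pZ_qZ_{-p}Z_{-q}$. Number the strands
from bottom to top, and let $\sigma_1,\sigma_2$ be the braid generators, read
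from left to right, in which the rising strand passes over.

Consider two of these zigzags, with $n>0$, at vertical distance $d$. If $d>n$,
they are disjoint. If $0<d<n$, they cross exactly twice: the slanted stroke of
the lower one passes over the first stroke of the upper one, and then the last
stroke of the lower one passes under the slanted stroke of the upper one. Both
strands meet the two crossings in this order, so together they form a full twist.

The distances between our strands are $2$ for the first and second, $q-1$ for the
second and third, and $q+1$ for the first and third. By \eqref{eq:order}, only
the first two strands cross in $Z_p$. In $Z_q$ the first and third strands are
disjoint, while the second crosses the first at heights $2$ and $q$, and after
that crosses the third at heights $q+1$ and $q+2$. Straightening the second
strand by a planar isotopy, we read off
\[
Z_p=\sigma_1^2,\qquad Z_q=\sigma_1^2\sigma_2^2 .
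\]
Up to a vertical translation, $Z_{-n}$ is the image of $Z_n$ under the reflection
$x\mapsto1-x$, with overpasses preserved. So $Z_{-p}$ and $Z_{-q}$ are the
inverse braids, and $J$ is the closure of
\[
\sigma_1^2\cdot\sigma_1^2\sigma_2^2\cdot\sigma_1^{-2}\cdot
\sigma_2^{-2}\sigma_1^{-2}.
\]
This braid is conjugate to $\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}$.
Using the relation $\sigma_1\sigma_2^k\sigma_1^{-1}=\sigma_2^{-1}\sigma_1^k\sigma_2$,
first with $k=2$ and then with $k=1$, we find
\[
\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}
=\sigma_1\sigma_2^{-1}\sigma_1^2\sigma_2\sigma_1^{-1}\sigma_2^{-2}
=(\sigma_1\sigma_2^{-1})^3 .
\]
Hence $J$ is the Borromean rings, and $\det J=16$.

If $L$ were topologically slice, then $J$ would be a sublink of a $\Z_2$-slice
link by Theorem~\ref{thm:obstruction}\eqref{item:cover}, and so would itself be
$\Z_2$-slice. Theorem~\ref{thm:obstruction}\eqref{item:det} would then give
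$\det J=0$. This contradiction proves Theorem~\ref{thm:mutant}, and with it
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{AKPR21}

\bibitem[Ace20]{Ace}
P.~Aceto, \emph{Rational homology cobordisms of plumbed manifolds}, Algebr.
Geom. Topol. \textbf{20} (2020), 1073--1126.

\bibitem[AKPR21]{AKPR}
P.~Aceto, M.~H. Kim, J.~Park, and A.~Ray, \emph{Pretzel links, mutation, and the
slice-ribbon conjecture}, Math. Res. Lett. \textbf{28} (2021), 945--966.

\bibitem[CG86]{CG}
A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, \`A la
recherche de la topologie perdue, Progr. Math., vol.~62, Birkh\"auser, 1986,
181--199.

\bibitem[Cha06]{Cha}
J.~C. Cha, \emph{The effect of mutation on link concordance, $3$-manifolds, and
the Milnor invariants}, J. Knot Theory Ramifications \textbf{15} (2006),
239--257.

\bibitem[CK08]{CK}
J.~C. Cha and T.~Kim, \emph{Covering link calculus and iterated Bing doubles},
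Geom. Topol. \textbf{12} (2008), 2173--2201.

\bibitem[CLR08]{CLR}
J.~C. Cha, C.~Livingston, and D.~Ruberman, \emph{Algebraic and Heegaard--Floer
invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc.
\textbf{144} (2008), 403--410.

\bibitem[CO93]{CO}
T.~D. Cochran and K.~E. Orr, \emph{Not all links are concordant to boundary
links}, Ann. of Math. (2) \textbf{138} (1993), 519--554.

\bibitem[Fox62]{Fox}
R.~H. Fox, \emph{Some problems in knot theory}, Topology of $3$-manifolds and
related topics, Prentice-Hall, 1962, 168--176.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton
University Press, 1990.

\bibitem[GJ11]{GJ}
J.~Greene and S.~Jabuka, \emph{The slice-ribbon conjecture for $3$-stranded
pretzel knots}, Amer. J. Math. \textbf{133} (2011), 555--580.

\bibitem[KST20]{KST}
K.~Kishimoto, T.~Shibuya, and T.~Tsukamoto, \emph{Sliceness of alternating
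pretzel knots and links}, Topology Appl. (2020).

\bibitem[KT76]{KT}
L.~H. Kauffman and L.~R. Taylor, \emph{Signature of links}, Trans. Amer. Math.
Soc. \textbf{216} (1976), 351--365.

\bibitem[KWY16]{KWY}
N.~Kobayashi, K.~Wada, and A.~Yasuhara, \emph{Milnor invariants of covering
links}, arXiv:1603.05873.

\bibitem[Lec15]{Lec}
A.~G. Lecuona, \emph{On the slice-ribbon conjecture for pretzel knots}, Algebr.
Geom. Topol. \textbf{15} (2015), 2133--2173.

\bibitem[Lis07]{Lis}
P.~Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom.
Topol. \textbf{11} (2007), 429--472.

\bibitem[Mil17]{Mil}
A.~N. Miller, \emph{Distinguishing mutant pretzel knots in concordance}, J. Knot
Theory Ramifications \textbf{26} (2017); arXiv:1502.05077.

\bibitem[Mur65]{Mur}
K.~Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer.
Math. Soc. \textbf{117} (1965), 387--422.

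\bibitem[NST26]{NST}
Y.~Nakanishi, T.~Shibuya, and T.~Tsukamoto, \emph{The Conway polynomials and self
Delta-equivalence of pretzel links}, arXiv:2604.03698.

\end{thebibliography}

\end{document}
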